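# The onset of chaos in a weakly damped magnetic dipole

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the field strength at which a weakly damped magnetic needle in an alternating field first admits chaotic motion. Let $\lambda$ be the dimensionless field parameter and $\Gamma$ the damping in units of the driving frequency. The threshold for positive topological entropy is shown to be $\lambda_c=(2\pi+o(1))/\ln(1/\Gamma)$ as $\Gamma\to0$. Below this value, by any fixed fraction, every motion of the needle converges to a periodic one. Above it, by any fixed fraction and up to a bound independent of $\Gamma$, there is a homoclinic tangle. Both statements are proved analytically.

## 1. Introduction

A compass needle in an alternating magnetic field is one of the simplest devices in which chaos can be observed [1, 2, 3]. With viscous damping, its angle obeys

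$$\ddot\phi+\gamma\dot\phi+\frac{\lambda^2\omega^2}{2}\cos\omega t\,\sin\phi=0,\qquad \lambda=\sqrt{\frac{2\mathcal MB_0}{\mathcal I\omega^2}},\tag{1}$$

where $\mathcal M$ and $\mathcal I$ are the magnetic moment and moment of inertia of the needle, $B_0$ and $\omega$ are the amplitude and frequency of the field, and $\gamma$ is the damping.

Mehta and Dwivedi [4] give $\lambda_c=1$ for the onset of chaos when $\gamma=0$. They conclude from simulations that damping raises this value, and report $3.4$ in one case. The value $1$ is Chirikov's resonance-overlap estimate [5], which concerns chaos on a large scale. Period-doubling transitions at moderate damping were computed by Kim [6]. Simulations of selected orbits cannot show that chaos is absent from the whole phase space.

Without damping, chaos is expected at small $\lambda$ in exponentially thin layers around separatrices [5]. The splitting of such separatrices has been studied in detail [7, 8]. In the case relevant here, the general formula of [8] contains a constant which must be shown separately to be nonzero. Simó and Vieiro [9] describe how weak dissipation destroys the resonances of area-preserving maps and their homoclinic points. The loss of a given homoclinic point does not, however, exclude chaos elsewhere, and ever more resonances have to be considered as the damping decreases.

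In this work the threshold is found for the whole phase space. The main new step is the proof that all motions are asymptotically periodic, down to an exponentially small damping with the optimal exponent. To our knowledge no such result was available. The argument uses the averaging ideas of Neishtadt [10] and Treschev [11] and Lochak's covering by periodic resonances [12]. The matching lower bound on the splitting, whose exponent is the one predicted in [5], uses the Hamilton–Jacobi method of [13, 8].

Section 2 states the result. Section 3 treats the undamped needle. Sections 4 and 5 add damping below and above the critical size.

## 2. Introduction to the system

Measure time in units of $1/\omega$, and put $x=\phi$, $\Gamma=\gamma/\omega$ and $\nu=\lambda/2$. Equation (1) becomes

$$\ddot x+\Gamma\dot x+\nu^2\,[\sin(x-t)+\sin(x+t)]=0.\tag{2}$$

The angle is taken modulo $2\pi$, so periodic solutions include rotations. The Poincaré map is the time-$2\pi$ map of the cylinder $(x,\dot x)$. We call the needle *chaotic* if this map has positive topological entropy on some compact invariant set. Let $\lambda_c(\Gamma)$ be the infimum of the $\lambda>0$ for which the needle is chaotic.

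**Theorem.** *For every $\kappa\in(0,2\pi)$ there are $\Gamma_0,\lambda_0>0$ with the following properties.*

*(a) If $0<\Gamma<\Gamma_0$ and $0<\lambda\le(2\pi-\kappa)/\ln(1/\Gamma)$, then every solution of (2) converges to a periodic solution whose period is a multiple of $2\pi$. In particular the needle is not chaotic.*

*(b) If $0<\lambda<\lambda_0$ and $0\le\Gamma\le e^{-(2\pi+\kappa)/\lambda}$, then the needle is chaotic.*

*Consequently*

$$\lambda_c=\frac{2\pi+o(1)}{\ln(\omega/\gamma)}\qquad\text{as }\gamma/\omega\to0^+.\tag{3}$$

## 3. The needle without damping

### 3.1 The main resonance

Put $\theta=x-t$, $s=\nu t$, $\varepsilon=\nu/2=\lambda/4$ and $\tau=s/\varepsilon$. With a prime denoting $d/ds$, equation (2) reads

$$\theta''+\sin\theta+\sin(\theta+\tau)=-\frac\Gamma\nu\,\theta'-\frac{\Gamma}{\nu^2}.\tag{4}$$

In this section $\Gamma=0$. Averaging over $\tau$ gives a pendulum, whose lower separatrix is

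$$\theta_0(v)=\pi-4\arctan e^v,\qquad p_0(v)=-\frac2{\cosh v},\qquad e^{i\theta_0}=\frac{2}{1+i\sinh v}-1.\tag{5}$$

Two large constants $B$ and $\sigma$ will be chosen, in that order. Constants $C$ and $O(\cdot)$ are independent of both unless a subscript shows otherwise. The symbol $o(\cdot)$ refers to $\varepsilon\to0$ with $B,\sigma$ fixed.

The map $\xi\mapsto\varepsilon^2\partial_\tau^{-2}[\sin\xi+\sin(\xi+\tau)]$ is a contraction of the unit ball of odd periodic functions in the Fourier norm $\sum|\xi_n|e^{\sigma|n|}$. Hence (4) has the periodic solutions $\pm\pi+\xi$, with $\xi=O_\sigma(\varepsilon^2)$ and $\xi'=O_\sigma(\varepsilon)$. They represent a single saddle orbit on the cylinder.

**Proposition.** *At $\tau=0$, the unstable and stable curves of this orbit that follow the lower separatrix are graphs $\theta'=p^{u}(\theta)$ and $\theta'=p^{s}(\theta)$ near $\theta=0$. There the difference $p^u-p^s$ takes both a positive and a negative value of modulus at least $e^{-(\pi/2+o(1))/\varepsilon}$.*

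The proof occupies the rest of this section.

### 3.2 The invariant curves in complex time

Write $\theta=\pi+\xi+q$. The variable $q$ moves in the potential $\cos q-1+U$, where

$$U=(\cos q-1)\big(\cos\xi-1+\cos(\xi+\tau)\big)+(q-\sin q)\,\xi''.$$

Set $q=\theta_0(v)-\pi$. The graph $q'=p_0+T_v/p_0$ is invariant if $T(v,\tau)$ solves the Hamilton–Jacobi equation

$$DT+\frac{T_v^2}{2p_0^2}+U=0,\qquad D=\partial_v+\varepsilon^{-1}\partial_\tau.\tag{6}$$

We solve it on the wedge

$$\mathcal D=\{\operatorname{Re}v+\operatorname{Im}v<\pi/2-B\varepsilon,\ \ \operatorname{Re}v-\operatorname{Im}v<\pi/4\},$$

using the weights

$$d=\min(1,|v-i\pi/2|),\qquad m=|\cosh v|^{-2},\qquad k=\varepsilon/d+\sqrt\varepsilon .$$

On $\mathcal D$ we have $d\ge B\varepsilon/\sqrt2$, $m\asymp e^{2\operatorname{Re}v}d^{-2}$ and $k\le\sqrt2/B+\sqrt\varepsilon$. For $h=\sum h_n(v)e^{in\tau}$ and a weight $W$, define

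$$\|h\|_{W,r}=\sum_ne^{-nr}\sup|h_n/W|,\qquad r\in\{0,\sigma\}.$$

These norms are submultiplicative when the weights are multiplied. Together they control $h$ on $0\le\operatorname{Im}\tau\le\sigma$.

Define

$$(D^{-1}h)_n(v)=\int_{-\infty}^0e^{in\zeta/\varepsilon}h_n(v+\zeta)\,d\zeta,$$

along the ray $\arg\zeta=3\pi/4$, $\pi$ or $-3\pi/4$ according as $n>0$, $n=0$ or $n<0$. These rays keep $v+\zeta$ in $\mathcal D$. Since $d(v)\le d(v+\zeta)+|\zeta|$, each weight used with $D^{-1}$ satisfies $W(v+\zeta)\le CW(v)(1+|\zeta|/\varepsilon)^4$.

It follows that $D^{-1}$ has norm at most $C\varepsilon/|n|$ on the mode $n\neq0$. The identity $(\partial_vD^{-1}h)_n=h_n-(in/\varepsilon)(D^{-1}h)_n$ then shows that $\partial_vD^{-1}$ has norm at most $C$.

Since $\xi''=\sin\xi+\sin(\xi+\tau)$, we have

$$U=F_+e^{i\tau}+F_-e^{-i\tau}+O_\sigma(\varepsilon^2m),\qquad F_\pm=\tfrac12(e^{\pm iq}-1\mp iq).$$

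By (5), on $\mathcal D$,

$$F_+=\frac{2}{(v-i\pi/2)^2}+O(1/d),\quad \partial_vF_+=O(m/d),\quad F_-=O(md),\quad \partial_vF_-=O(m).\tag{7}$$

Therefore $\|\partial_vD^{-1}U\|_{mk,r}\le C_0e^{-r}+o(1)$ for an absolute constant $C_0$.

For $w=T_v$, equation (6) becomes

$$w=-\partial_vD^{-1}\big(U+w^2/(2p_0^2)\big).$$

We have $\|w\tilde w/p_0^2\|_{mk,r}\le(\sup k)\|w\|_{mk,r}\|\tilde w\|_{mk,r}$. For large $B$ and small $\varepsilon$, the right side is thus a contraction of the set

$$\|w\|_{mk,r}\le2C_0e^{-r},\qquad r=0,\sigma.\tag{8}$$

Its fixed point gives the solution $T^u=-D^{-1}(U+w^2/(2p_0^2))$ of (6). This solution is real for real arguments, by uniqueness in the same contraction on $\mathcal D\cap\{\bar v:v\in\mathcal D\}$ with $r=0$. Real orbits on its graph satisfy $v'=1+w/p_0^2=1+o(1)$, so they tend to the saddle orbit in the past. The graph is therefore the unstable curve.

The same construction on the mirror image of $\mathcal D$ in the imaginary axis, with $q=\theta_0+\pi$, gives the stable solution $T^s$. Its potential $U$ exceeds the previous one by $2\pi\xi''$. On the intersection of the two wedges, the function $Z=T^u-T^s-2\pi\xi'$ consequently satisfies

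$$\varepsilon^{-1}Z_\tau+(1+f)Z_v=0,\qquad f=\frac{T^u_v+T^s_v}{2p_0^2},\qquad\|f\|_{k,r}\le Ce^{-r}.\tag{9}$$

### 3.3 The splitting near the pole

Let $y_1=\pi/2-2B\varepsilon$. Take $|v-iy_1|\le B\varepsilon/2$ and $\operatorname{Im}\tau=\sigma$. This shift of $\tau$ is useful because only $F_+$ has a pole at $i\pi/2$, and its coefficient $e^{i\tau}$ is now small.

By (8), the quadratic terms contribute $O(e^{-2\sigma}/\varepsilon)$ to $Z$. By (7), all remaining terms other than the double pole of $F_+$ contribute $o(1/\varepsilon)$. For the double pole, the two integration rays join into one contour passing below it. The residue theorem gives

$$Z=\frac{4\pi}{\varepsilon}\exp\!\Big(i\tau-\frac{i(v-i\pi/2)}{\varepsilon}\Big)+O\!\Big(\frac{e^{-2\sigma}}{\varepsilon}\Big)+o\!\Big(\frac1\varepsilon\Big).\tag{10}$$

### 3.4 Return to real time

For $0\le y\le y_1$, the disc $|v-iy|\le d(iy)/4$ lies in both wedges. We seek $\psi(y,\tau)$ with

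$$(\varepsilon^{-1}\partial_\tau-i\partial_y)\psi=f(iy+\psi,\tau).\tag{11}$$

For a given right side $h$, the modes obey $\partial_y\psi_n=(n/\varepsilon)\psi_n+ih_n$. Impose $\psi_n(y_1)=0$ for $n\ge0$ and $\psi_n(0)=0$ for $n<0$.

If $|h_n|\le k$, then $|\psi_n|\le C\varepsilon k$ for $n\ne0$, while

$$|\psi_0|\le\int_y^{y_1}k\,dy'\le C\varepsilon\ln\frac{\pi/2-y}{2B\varepsilon}+C\sqrt\varepsilon\,d .$$

The solution operator from weight $k$ to weight $d$ therefore has norm at most $C/B+o(1)$.

On the set $\|\psi\|_{d,r}\le1/8$, $r=0,\sigma$, Taylor expansion and Cauchy's estimates give $\|f(iy+\psi,\cdot)\|_{k,r}\le Ce^{-r}$, with Lipschitz constant $C$. So (11) is solved by contraction once $B$ is large, and we now fix $B$. The same bounds show that

- $\psi(0,\tau)=o(1)$ for real $\tau$;
- $\psi(y_1,\tau)=O(\varepsilon e^{-\sigma})$ for $\operatorname{Im}\tau=\sigma$.

By (9) and (11), the function $Y(y,\tau)=Z(iy+\psi,\tau)$ is annihilated by $\varepsilon^{-1}\partial_\tau-i\partial_y$. Its first Fourier coefficient thus obeys $Y_1(0)=e^{-y_1/\varepsilon}Y_1(y_1)$. Computing $Y_1(y_1)$ from (10) on the line $\operatorname{Im}\tau=\sigma$ gives

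$$Y_1(y_1)=\frac{4\pi}\varepsilon\big(e^{-2B}+O(e^{-\sigma})+o(1)\big).$$

Fix $\sigma$ large. Then, for small $\varepsilon$,

$$|Y_1(0)|\ge(2\pi/\varepsilon)\,e^{-\pi/(2\varepsilon)}.\tag{12}$$

Let $M$ be the maximum of $|Z(v,\tau)-Z(0,0)|$ over real $\tau$ and $-\frac12\le v\le\frac12$. For real $\tau$, $Z$ is holomorphic and uniformly bounded on the disc $|v|\le\frac12$. In either half-disc, the harmonic measure of the diameter at a point $v=o(1)$ is $1-o(1)$. The two-constants theorem gives $|Y_1(0)|\le CM^{1-o(1)}$, so (12) implies

$$M\ge e^{-(\pi/2+o(1))/\varepsilon}.$$

Finally, $Z$ is constant along the real solutions of $v'=1+f$. One period carries $v=0$ to a point $v_1=2\pi\varepsilon(1+o(1))$, so $Z(v_1,0)=Z(0,0)$. Each of these solutions meets $[0,v_1]$ at a phase $\tau\in2\pi\mathbb Z$, so $M$ is attained on $[0,v_1]\times\{0\}$. Hence $Z_v(\cdot,0)$ takes values at least $M/v_1$ and at most $-M/v_1$ on that interval. Since $p^u-p^s=Z_v/p_0$, the Proposition follows. ∎

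## 4. Inclusion of damping below the critical size

Consider the map of (4) over $\lceil1/(2\pi\varepsilon)\rceil$ forcing periods. For $\Gamma=0$, first-order averaging shows that it tends to the time-one map of the pendulum in $C^2$ on compact sets. Its saddle is therefore hyperbolic uniformly in $\varepsilon$.

By Gronwall's inequality, damping changes this map by $O(\Gamma/\nu^2)$ in $C^2$. The saddle and its local invariant curves move by the same order. So do the graphs $p^u$ and $p^s$, which are reached from the local curves in a bounded number of iterations.

Since $\pi/(2\varepsilon)=2\pi/\lambda$, this displacement is negligible compared with the gap in the Proposition when $\Gamma\le e^{-(2\pi+\kappa)/\lambda}$. The analytic function $p^u-p^s$ still changes sign, so there is a homoclinic point with a topological crossing.

Burns and Weiss [14] proved that a diffeomorphism with such a homoclinic point has positive topological entropy. The Poincaré map of (2) is the second iterate of the period map of (4). This proves part (b). ∎

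## 5. Inclusion of damping above the critical size

Auxiliary symbols are defined afresh in this section. We use fields on the cylinder $z=(\theta,p)$ of the form

$$X=X_K-g(p+b)\partial_p,\qquad X_K=(K_p,-K_\theta).\tag{13}$$

Here $g>0$ and $b$ are real constants. The Hamiltonian $K(z,s)$ is real analytic in $z$ and $2\pi$-periodic in $\theta$. It is continuous and $2\pi$-periodic in the phase $\tau=s/\varepsilon$. For $a\in[0,1]$ put

$$K_0=\tfrac12p^2-a\cos\theta,\qquad\mathcal A(h)=\{K_0\le a+h\}.$$

Norms are suprema over complex neighbourhoods.

### 5.1 Averaging of the driving field

Let $\Phi^u$ be the flow, at frozen $s$, of a Hamiltonian field $\chi(z,s)$. The substitution $z\mapsto\Phi^1(z,s)$ replaces $X$ by

$$X^+=(\Phi^1)^*X-\int_0^1(\Phi^u)^*\chi_s\,du.\tag{14}$$

Because $[X_H,(p+b)\partial_p]=X_{H-(p+b)H_p}$, the field $X^+$ has the form (13) with the same $g$ and $b$.

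**Lemma 1** (after Neishtadt [10]). *Let $X$ be holomorphic and bounded on the $r$-neighbourhood of a compact set. For small $\varepsilon$, a periodic change of variables that is $O(\varepsilon)$-close to the identity brings $X$ to $N(z)+R(z,s)$ on the $r/2$-neighbourhood. The field $N$ has the form (13) and is $O(\varepsilon)$-close to the time average of $X$. The field $R$ is Hamiltonian with zero mean, and $\|R\|\le e^{-c_0/\varepsilon}$. The constants depend only on $r$ and the bound for $X$. Oddness under $z\mapsto-z$ is preserved. The lemma also holds for fields holomorphic and bounded in $|\operatorname{Im}\tau|<1$.*

*Proof.* Split $X=N+R$ into its mean and oscillating parts. Let $\chi$ be the zero-mean primitive of $R$ in $s$, so that $\|\chi\|\le C\varepsilon\|R\|$. By (14),

$$X^+-N=\big((\Phi^1)^*X-X\big)-\int_0^1\big((\Phi^u)^*R-R\big)\,du.$$

If $\|\chi\|/r'$ is small, Cauchy's estimates bound this by $C\varepsilon\|X\|\|R\|/r'$ after a loss $r'$ of width. One step with $r'=r/4$ makes $R=O(\varepsilon)$. Each further step with $r'=C_1\varepsilon$, for large $C_1$, halves the bound for $R$. Perform $\lfloor r/(4C_1\varepsilon)\rfloor$ such steps. The changes of the variables and of $N$ sum to $O(\varepsilon)$. Every step respects oddness and holomorphy in $\tau$. ∎

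### 5.2 Sharp averaging at the main resonance

The main resonance requires the best exponent. The principle that it is governed by the complex-time singularities of the averaged flow is due to Treschev [11]. We give a proof that keeps the form (13).

**Lemma 2.** *Let $a=1$, $\eta>0$ and $0<\alpha<\frac\pi2(1+2\eta)^{-1/2}$. Suppose that $X$ is entire in $z$ and holomorphic in $|\operatorname{Im}\tau|<1$. Suppose also that $\varepsilon\to0$ and $X\to X_{K_0}$ uniformly for bounded $z$. Then the conclusion of Lemma 1 holds on a fixed complex neighbourhood of $\mathcal A(4\eta)$, with $\|R\|\le Ce^{-\alpha/\varepsilon}$.*

*Proof.* Put $j=(1+K_0)/2$, so that $j\le1+2\eta$ on $\mathcal A(4\eta)$. Up to sign and a real time shift, the nonconstant pendulum solutions are

$$p=2\sqrt j\,\operatorname{cn}(s\,|\,j)\quad(j\le1),\qquad p=2\sqrt j\,\operatorname{dn}(\sqrt j\,s\,|\,1/j)\quad(j\ge1).$$

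Their nearest poles have $|\operatorname{Im}s|=\mathbf K(1-j)$ and $\mathbf K(1-1/j)/\sqrt j$ respectively, where $\mathbf K\ge\pi/2$ is the complete elliptic integral. Both distances exceed $\alpha$. For $\beta\le\alpha$, the set $\mathcal A_\beta$ swept out from $\mathcal A(4\eta)$ by the pendulum flow over times in $[-i\beta,i\beta]$ is therefore compact.

Apply Lemma 1 near $\mathcal A_\alpha$, and choose an integer $J$ with $\ell=\alpha/J\le c_0$. We show by induction on $n\le J$ that one can achieve

$$\delta:=\|R\|\le C_ne^{-(n+1)\ell/\varepsilon}$$

on a fixed neighbourhood of $\mathcal A_{\alpha-n\ell}$.

Split $R=R_++R_-$ into positive and negative harmonics in $\tau$. The Fourier coefficients are at most $\delta e^{-|l|}$ for the harmonic $l$. Hence $R_+$ is $O(\delta)$ for $\operatorname{Im}\tau\ge0$, and $R_-$ is $O(\delta)$ for $\operatorname{Im}\tau\le0$. As $R_\pm=R-R_\mp$, both are $O(\delta)$ on the whole strip. The maximum principle then gives

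$$\|R_\pm(\cdot,s\pm iy)\|\le C\delta e^{-y/\varepsilon},\qquad y\ge0.$$

Let $\varphi^\zeta$ be the flow of $N=X_{K_0}+o(1)$. For $\zeta\in[-i\ell,i\ell]$, it maps a small fixed neighbourhood of $\mathcal A_{\alpha-(n+1)\ell}$ into the current domain. Its derivative and the inverse of its derivative are bounded there. Define

$$\chi=-\sum_\pm\int_0^{\pm i\ell}(\varphi^\zeta)^*R_\pm(\cdot,s+\zeta)\,d\zeta.$$

This field is real. It is Hamiltonian because $\varphi^\zeta$ multiplies the area form by a constant. Moreover $\chi$ and $\chi_s$ are $O(\delta)$, and

$$\chi_s+[N,\chi]=R-\sum_\pm(\varphi^{\pm i\ell})^*R_\pm(\cdot,s\pm i\ell).$$

After a fixed loss of width, (14) gives

$$X^+=N+R-\chi_s-[N,\chi]+O(\delta^2)=N+O(\delta e^{-\ell/\varepsilon}+\delta^2).$$

Absorbing the mean of the error into $N$ completes the inductive step. The case $n=J$ proves the lemma. ∎

### 5.3 Motion inside one resonance zone

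By a *zone* we mean a time-periodic system of coordinates, on an annulus going once around the cylinder, in which (2) takes the form (13).

**Lemma 3.** *Fix $\eta\in(0,\frac14]$ and $r>0$. Suppose that in a zone $X=N+R$ as in Lemma 1, on the complex $r$-neighbourhood of $\mathcal A(4\eta)$. Put $\delta=\|R\|$. Assume that*

$$\varepsilon,\qquad\|N-X_{K_0}\|,\qquad g(1+|b|),\qquad\delta/g$$

*are sufficiently small. Assume also that either $|b|$ is sufficiently large, or $b=0$ and $X$ is odd. Then every solution of (2) that lies in $\mathcal A(2\eta)$ at arbitrarily late times converges to a periodic solution.*

The equilibria of $N$ are allowed to be degenerate. This is needed because we have no information about the potentials of resonances of high order.

*Proof.* Write $o(1)$ for quantities that tend to zero with the listed parameters, and with $1/|b|$ if $b\ne0$. Let $H=K_0+o(1)$ be the Hamiltonian of $N$ in (13). By the reflection $z\mapsto-z$ we may assume $b\ge0$.

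**Step 1: the solution is trapped.** Let $p_*(\theta)$ be the zero of $H_p$. Put $V(\theta)=H(\theta,p_*(\theta))$ and $V_m=\max V=a+o(1)$.

Where $H\ge V_m$, we have $V_m-V\le(p-p_*)^2$. Also $|V_\theta|^2\le C(V_m-V)$, because $V_m-V$ is nonnegative with bounded second derivative. Since $|H_\theta-V_\theta|\le C|p-p_*|$, it follows that

$$|\nabla H|\le C|H_p|\qquad\text{on }\{H\ge V_m\}.\tag{15}$$

Along solutions, $H'=-g(p+b)H_p+\nabla H\cdot R$. For large $b$, (15) gives

$$H'=-gb\,H_p\,(1+o(1))\qquad\text{on }\{H\ge V_m\}.\tag{16}$$

For $b=0$, we have $H'<0$ on $\{H=a+3\eta\}$.

In both cases, each boundary circle of $\Omega=\{H\le a+3\eta\}$ can be crossed in only one direction. Each circle separates the cylinder, so it is crossed at most once. The solution therefore remains in $\Omega$ from some time on.

**Step 2: for large $b$, the lifted angle $\theta$ is bounded.** Let $\Omega_\pm$ be the parts of $\Omega$ where $H>V_m$ and $\pm H_p>0$.

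The trapped solution cannot enter $\Omega_-$. If it did, (16) would make $H$ grow at a rate bounded below until the solution left $\Omega$.

It also cannot visit a point with $H=V_m$ and $H_p=0$. At such a point $\nabla H=0$ and the velocity is $gb\,(o(1),-1+o(1))$. As $H_{pp}=1+o(1)$, the solution would immediately enter $\Omega_-$.

By (16), $\Omega_+$ cannot be entered from within $\Omega$. If the solution stayed in $\Omega_+$ forever, $H_p$ would be integrable and Lipschitz in time, and so would tend to zero. Then (15) would give $p'\le-gb/2$ at all late times, which is impossible.

Thus eventually $H\le V_m$, and the solution avoids the critical points on that level. It then never meets a line $\theta=\text{const}$ through a maximum point of $V$. Hence $\theta$ is bounded.

**Step 3: the remainder is made a relative error.** For each $z$, seek a periodic function $\Xi(z,s)$ of zero mean such that

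$$\Xi_s=X(z+\Xi,s)-w(z),\qquad w(z)=\langle X(z+\Xi,\cdot)\rangle,$$

where the brackets denote the time average. Taking the zero-mean primitive of the right side is a contraction with constant $O(\varepsilon)$. It yields holomorphic functions $\Xi=O(\varepsilon\delta)$ and $w=N+O(\delta)$. The substitution $z\mapsto z+\Xi$ turns the system into

$$z'=(\mathrm{Id}+\partial_z\Xi)^{-1}w(z)=(\mathrm{Id}+O(\delta))\,w(z).\tag{17}$$

The zeros of $w$ correspond to periodic solutions. By Cauchy's estimates, $\operatorname{div}w=-g+O(\delta)=-g(1+o(1))$.

**Step 4: a Lyapunov function.** The first component of $w$ vanishes on a graph $p=\hat p(\theta)$. Use $u=p-\hat p(\theta)$ in place of $p$. This preserves the divergence and the form of (17). In these coordinates $w=(w_1,w_2)$, with $w_1=u(1+o(1))$. Put

$$f(\theta)=-w_2(\theta,0),\qquad E=\int_0^\theta f+\int_0^uw_1(\theta,\tilde u)\,d\tilde u.$$

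Then $w_1=E_u$ and $w_2=-E_\theta+\int_0^u\operatorname{div}w\,d\tilde u$. Consequently

$$w\cdot\nabla E\le-\tfrac12gu^2,\qquad w\cdot\nabla(uf)\le-\tfrac12f^2+Cu^2.$$

Let $L=E+c_1g\,uf$, with $c_1>0$ small and fixed. Both $|w|$ and $|\nabla L|$ are $O(|u|+|f|)$. Along (17), therefore,

$$L'\le-(2c_2g-C\delta)(u^2+f^2)\le-c_2g\,(u^2+f^2)\tag{18}$$

for a fixed $c_2>0$.

The function $L$ is bounded along the solution. For large $b$ this follows from Step 2. For $b=0$, the function $f$ is odd, so $L$ is periodic in $\theta$. The velocity is bounded, so (18) forces $u\to0$ and $f(\theta)\to0$.

If $f\not\equiv0$, its zeros are isolated, and the solution converges to one zero of $w$. If $f\equiv0$, then $L\asymp u^2$ decays exponentially and $|z'|\le C|u|$, with the same conclusion. ∎

### 5.4 Covering the whole phase space

We now prove part (a). Put $\mu=1/\ln(1/\Gamma)$, so that $\nu\le(\pi-\kappa/2)\mu$. Fix $\eta\le\frac14$ and $\alpha$ as in Lemma 2, with $2\alpha>\pi-\kappa/2$. All limits below are taken as $\mu\to0$, uniformly in $\nu$ and in the solution. Note that $\Gamma$ is smaller than every power of $\mu$.

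**A bound on the velocity.** The energy $\mathcal E=\dot x^2/2-2\nu^2\cos t\cos x$ satisfies

$$\dot{\mathcal E}\le-\Gamma\dot x^2+2\nu^2\le-2\Gamma\mathcal E+4\Gamma\nu^2+2\nu^2.$$

Hence $\limsup\dot x^2\le2\nu^2/\Gamma+8\nu^2\le1/\Gamma$. The Poincaré orbit of any solution thus has a limit point $(x_*,v_*)$ with $|v_*|\le\Gamma^{-1/2}$.

It suffices to construct a zone to which Lemma 3 applies and in which this point, at $t=0$, is interior to $\mathcal A(2\eta)$. Indeed, let the zone have period $2\pi n$. Along a subsequence, the times at which the solution approaches $(x_*,v_*)$ are congruent modulo $2\pi n$. After a time shift by a multiple of $2\pi$, which leaves (2) unchanged, the solution meets the hypothesis of Lemma 3.

**The first resonance.** By Dirichlet's theorem there is a rational $c$, with denominator $q\le\mu^{-1/4}$ in lowest terms, such that $|v_*-c|\le\mu^{1/4}/q$. Let $\nu_c=\nu$ if $c=\pm1$, and $\nu_c=0$ otherwise. Define

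$$e_*=\tfrac12(v_*-c)^2-\nu_c^2(1+\cos x_*),\qquad\rho^2=\max(e_*,\nu_c^2,\mu^3).$$

Then $\rho\ge\mu^{3/2}$ and $q\rho\le\mu^{1/4}$. Put

$$\theta=x-ct,\qquad\dot\theta=\rho p+G_\theta,\qquad s=\rho t,\qquad G=\nu^2\sum_{\substack{j=c\pm1\\ j\neq0}}\frac{\sin(\theta+jt)}{j}.$$

Substitution shows that (2) takes the form (13), with

$$K=\tfrac12(p+G_\theta/\rho)^2-a\cos\theta+gG/\rho,\qquad a=\frac{\nu_c^2}{\rho^2},\qquad g=\frac\Gamma\rho,\qquad b=\frac c\rho.$$

We may take $\varepsilon=\rho/2$ if $c=\pm1$, and $\varepsilon=q\rho$ otherwise. This system has the following properties.

1. Since $|j|\ge1/q$, we have $G/\rho=O(\nu^2q/\rho)=O(\mu^{1/4})$. Hence $K=K_0+o(1)$ on bounded complex sets.
2. We have $g\ge\Gamma$ and $g(1+|b|)\le C\Gamma^{1/2}\mu^{-3}$.
3. If $c\ne0$, then $|b|\ge\mu^{-1/4}$. If $c=0$, then $b=0$ and the field is odd.
4. The chosen point has $K_0-a=e_*/\rho^2+o(1)$.

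If $e_*\le\eta\rho^2$, then $\rho=\max(\nu_c,\mu^{3/2})$. The following three cases are therefore exhaustive.

**Case 1: $e_*\le\eta\rho^2$ and $\rho=\mu^{3/2}$.** Here $\varepsilon\le\mu^{5/4}$. Lemma 1 gives $\delta\le\exp(-c_0\mu^{-5/4})=o(\Gamma)$, and Lemma 3 applies.

**Case 2: $e_*\le\eta\rho^2$, $c=\pm1$ and $\rho=\nu$.** Here $a=1$, $\varepsilon=\nu/2$ and $G=\pm\frac12\nu^2\sin(\theta\pm\tau)$. Lemma 2 gives

$$\delta\le Ce^{-2\alpha/\nu}\le C\,\Gamma^{\,2\alpha/(\pi-\kappa/2)}=o(\Gamma),$$

and Lemma 3 applies. This case determines the constant $2\pi$.

**Case 3: $\eta\rho^2<e_*\le\rho^2$.** Apply Lemma 1 on $|p|\le4$. The remainder is at most $\exp(-c_0\mu^{-1/4})$. This bound is smaller than every power of $\mu$ but exceeds $\Gamma$, so a second resonance must be used.

The point lies on a rotational level of the averaged Hamiltonian $H=K_0+o(1)$, with $H-a\in[\eta/2,2]$. Introduce action–angle variables $(\vartheta,I)$ there, with $I=\frac1{2\pi}\oint p\,d\theta$ and $H=h(I)$. For the pendulum at energy $E$,

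$$|I|=\frac1{2\pi}\int_0^{2\pi}\sqrt{2(E+a\cos\theta)}\,d\theta$$

has positive first derivative and negative second derivative in $E$. The parameters range over a compact set. The action–angle variables are therefore holomorphic on complex neighbourhoods of fixed size, and $C^{-1}\le h_{II}\le C$ for real $I$.

The form $(p+b)\,d\theta-(I+b)\,d\vartheta$ is closed and has zero period. It is thus the differential of a periodic function of size $O(1+|b|)$. So the system retains the form (13), with damping term $-g(I+b)\partial_I$ and Hamiltonian $h(I)+F(\vartheta,I,s)$. By property 2, $F$ is smaller than every power of $\mu$.

The quantity $|I+b|$ is bounded below on these levels. Either $|b|$ is large and $I$ is bounded, or $b=0$ and $p$ stays away from zero.

Let $I_0$ be the action of the chosen point. By Dirichlet's theorem there are integers $m_2$ and $1\le q_2\le\mu^{-2}$ with

$$|q_2\varepsilon h_I(I_0)-m_2|\le\mu^2.$$

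Since $\varepsilon\ge\mu^{3/2}/2$, there is an $I_1$ with

$$h_I(I_1)=\frac{m_2}{q_2\varepsilon},\qquad|I_1-I_0|\le\frac{C\mu^2}{q_2\varepsilon}=O(\mu^{1/2}).$$

Put $\rho_2=C_2\mu^2/(q_2\varepsilon)$, with the constant $C_2\ge1$ large enough that $(I_0-I_1)^2\le2\eta\rho_2^2$. Then $\mu^4\le\rho_2\le C\mu^{1/2}$. Write $h_2=h_{II}(I_1)$, and use the variables

$$\theta_2=\vartheta-h_I(I_1)s,\qquad p_2=\frac{I-I_1}{\rho_2},\qquad s_2=h_2\rho_2s.$$

The system again has the form (13). Its Hamiltonian is $\frac12p_2^2+o(1)$, and its parameters are

$$\varepsilon_2=h_2\rho_2q_2\varepsilon=O(\mu^2),\qquad g_2=\frac{g}{h_2\rho_2},\qquad b_2=\frac{I_1+b}{\rho_2}.$$

They satisfy $g_2\ge\Gamma$, $|b_2|\to\infty$ and $g_2(1+|b_2|)\to0$. The chosen point has $\frac12p_2^2\le\eta$. Lemma 1 now gives $\delta\le\exp(-\mu^{-2}/C)=o(\Gamma)$, and Lemma 3 applies with $a=0$. This zone has period $2\pi qq_2$ in $t$.

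In all three cases the solution converges to a periodic solution whose period is a multiple of $2\pi$. Every recurrent point of the Poincaré map is therefore periodic. By Poincaré recurrence and the variational principle, the entropy vanishes on every compact invariant set. This proves part (a). Since $\kappa$ is arbitrary, parts (a) and (b) together give (3). ∎

## 6. Conclusion

For weak damping, the magnetic needle first admits chaos at $\lambda_c\sim2\pi/\ln(\omega/\gamma)$. This gives an exact asymptotic form to the observation of [4] that damping raises the threshold. It also shows that the threshold tends to $0$, and not to $1$, as the damping is removed. A damping of size $e^{-(2\pi-\kappa)/\lambda}$ already makes every motion asymptotically periodic, in resonances of all orders, and the exponent $2\pi$ cannot be increased.

The chaotic set in part (b) need not be an attractor, so a simulation from a single initial condition may show sustained chaos only at a larger field. Part (a) excludes both chaotic attractors and non-attracting chaotic sets. The constants $\Gamma_0$ and $\lambda_0$ have not been computed, and the models of [4] with gravity or coupling are not treated here.
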